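# The curvature of quantized hydrodynamics is two-particle dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeitlin's model approximates a two-dimensional ideal fluid by geodesic flow on $SU(N)$. We determine its large-$N$ geometry on every closed surface. Let $r_t$ be the distance between two random fluid particles. The eigenvalues of the curvature operator become distributed as $-\ddot r/r$, and the averaged Ricci curvature converges to $-\mathbb E(\dot r/r)^2$. We also compute the limiting Jacobian of the exponential map on every bounded time interval. Mixing forces it to diverge, its divergence forces a cascade to small scales, and its growth per degree of freedom is at most logarithmic. On the sphere we prove the Ricci curvature conjecture of Lichtenfelz, Modin and Preston, and show that the Ricci curvature changes sign at wavenumber $\ell\sim N/e$.

## 1. Introduction

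### 1.1 Previous results

Arnold [1] described ideal fluid motions as geodesics and proposed that mostly negative curvature explains their instability. In infinite dimensions the meaning of "mostly" is unclear, and averages such as Lukatskii's [2] depend on a basis.

Zeitlin's model [3] replaces the diffeomorphism group by $SU(N)$. Its solutions are known to converge [4, 5], as are the curvatures of fixed smooth planes and individual Jacobi fields along steady flows [6]. These results do not control averages over all $N^2-1$ directions.

Lichtenfelz, Modin and Preston [7] expressed the Ricci tensor of the spherical model through $6j$ symbols. They conjectured that its averaged eigenvalue at wavenumber $\ell$ tends to $-(H_\ell-1)/2$, where $H_\ell=\sum_{k\le \ell}1/k$. They reported a sign change near $\ell=N/3$ and posed the toral and axisymmetric three-dimensional cases as open problems. Two questions motivated their work:

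* How much curvature of each sign is there, independently of a basis?
* Is mixing driven by exponential growth of the volumes spanned by Jacobi fields?

On the flat torus, Ishida and Suri [8] give a finite-$N$ Ricci formula and numerical evidence of convergence. They also report concurrent work of Lichtenfelz, Raad and Valletta on rigorous convergence for one toral metric. I claim no priority for the existence of the Ricci limit on the flat torus.

This paper proves the conjecture and answers both questions on all closed surfaces. The auxiliary $6j$ identities conjectured in [7] are neither used nor addressed.

### 1.2 Setting

Let $M$ be a closed connected oriented Riemannian surface. Integrals use the area measure normalized to mass one. The symbols $\mathbb E$ and $\mathbb P$ refer to a random pair $(x,y)\in M\times M$. Consider a smooth solution of

$$\partial_t\omega+\{\psi,\omega\}=0,\qquad \omega=-\Delta\psi,\qquad \textstyle\int\psi=0. \tag{1}$$

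Such solutions exist for all time. The velocity $u$ is defined by $u\cdot\nabla f=\{\psi,f\}$, and $\phi_t$ is its flow. Equation (1) is the $L^2$ geodesic equation on the Hamiltonian diffeomorphism group. It is the Euler equation on a sphere with any metric and on a flat torus. On other surfaces it is the Euler equation with the harmonic part of $u$ constrained to vanish.

**Quantization.** Write $\operatorname{tr}=N^{-1}\operatorname{Tr}$. For matrices, $\|B\|$ is the operator norm, $\langle B,B'\rangle=\operatorname{tr}B^*B'$, and $|B|^2=\langle B,B\rangle$.

Berezin–Toeplitz quantization ([9]; [10, Chapters 4 and 7]) provides a parameter $\hbar\asymp 1/N$ and linear maps $T:C^\infty(M)\to \mathrm{Mat}_N(\mathbb C)$. They satisfy $T1=1$, $T\bar f=(Tf)^*$ and $\|Tf\|\le\sup|f|$, and have asymptotic expansions to all orders

$$Tf\,Tg\simeq\sum_j\hbar^jT(C_j(f,g)),\qquad \operatorname{tr}Tf\simeq\sum_j\hbar^j\int fb_j. \tag{2}$$

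The first holds in operator norm. The $C_j$ are bidifferential operators, the $b_j$ are smooth, and

$$C_0(f,g)=fg,\qquad C_1(f,g)-C_1(g,f)=i\{f,g\},\qquad b_0=1.$$

A *Toeplitz sequence* is a sequence of matrices $F\simeq\sum\hbar^jTf_j$. Its *principal symbol* is $f_0$. Put $D_F=(i\hbar)^{-1}[F,\cdot\,]$.

**The metric.** Fix a smooth isometric embedding $X:M\to\mathbb R^d$, and Hermitian Toeplitz sequences $\mathsf X_\nu$ with principal symbols $X_\nu$. On traceless matrices define the matrix Laplacian (compare [11])

$$A=-\sum_\nu D_\nu^2+m\hbar^2,\qquad D_\nu=D_{\mathsf X_\nu},\qquad m\in\{0,1\}.$$

We require $A\ge\hbar^2$ for large $N$. This is automatic for $m=1$. It holds with $m=0$ in the two standard examples:

* On the unit sphere, take $\hbar=2/\sqrt{N^2-1}$ and $\mathsf X_\nu=\hbar S_\nu$, where the $S_\nu$ are the spin matrices. This is exactly the model of [7].
* On the square torus in $\mathbb R^4$, the clock and shift matrices give the adjoint Laplacian of [8].

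Give $SU(N)$ the right-invariant metric in which $\dot\gamma=\frac i\hbar P\gamma$ has length $|P|_A=\langle P,AP\rangle^{1/2}$. Its dimension is $n=N^2-1$. Its geodesics satisfy Zeitlin's equation

$$\dot W+D_PW=0,\qquad W=AP. \tag{3}$$

### 1.3 Results

In Theorems 1–3, $P_0$ is a traceless Hermitian Toeplitz sequence with principal symbol $\psi_0$, and $\phi_t$ is the corresponding flow of (1). Define the pair distance

$$r_t(x,y)=|X(\phi_tx)-X(\phi_ty)|.$$

We write $r,\dot r,\ddot r$ for its value and time derivatives at $t=0$. The functions $\dot r/r$ and $\ddot r/r$ are bounded.

**Theorem 1 (distribution of curvature).** *The curvature operators $\mathcal R=R(\cdot,P_0)P_0$ are bounded uniformly in $N$. Their empirical eigenvalue distributions converge weakly to the law of $-\ddot r/r$. Moreover,*

$$\lim_{N\to\infty}\frac{\operatorname{Ric}(P_0,P_0)}n=-\mathbb E\Big(\frac{\dot r}{r}\Big)^2=-\iint\left(\frac{(u_0(x)-u_0(y))\cdot(X(x)-X(y))}{|X(x)-X(y)|^2}\right)^2dx\,dy. \tag{4}$$

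*Unless $u_0$ is rigid, meaning $\dot r\equiv0$, this limit is strictly negative, and each sign is taken by an asymptotically positive proportion of the eigenvalues.*

Thus the Ricci curvature is minus the mean square stretching rate of particle pairs.

Let $\Phi_t=t\,d\exp_{tP_0}$. This map sends $\nabla_tJ(0)$ to $J(t)$ for Jacobi fields with $J(0)=0$.

**Theorem 2 (Jacobi fields).** *For each $t>0$, the empirical distribution of the singular values of $\Phi_t$ converges weakly to the law of*

$$j_t=r_0\,r_t\int_0^t r_s^{-2}\,ds.$$

*For every $t_*<\infty$, we have convergence in $L^1(0,t_*)$:*

$$\frac1n\log\big|\det d\exp_{tP_0}\big|\ \longrightarrow\ v(t):=\mathbb E\log\Big(\frac1t\int_0^t\frac{r_0^2}{r_s^2}\,ds\Big). \tag{5}$$

Call a set $\Omega\subset M$ of positive area a *mixing zone* if, for all continuous real $f$,

$$\frac1{t^2}\int_0^t\!\!\int_0^t\big|\operatorname{Cov}_\Omega(f\circ\phi_s,f\circ\phi_{s'})\big|\,ds\,ds'\to0\qquad(t\to\infty).$$

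The covariance is taken for normalized area on $\Omega$. This is a nonautonomous form of weak mixing. Put

$$\mathcal M(f)=\mathbb E\,\frac{|f(x)-f(y)|^2}{r^2}.$$

On the unit sphere $\mathcal M(f)=\sum_\ell H_\ell\|f_\ell\|_{L^2}^2$, so $\mathcal M$ measures the mean logarithmic wavenumber. Léger [12] used such functionals to measure mixing.

**Theorem 3 (volume growth and mixing).**

*(a) We have $0\le v(t)\le\log\log(e+t\|u_0\|_{L^2})+C$, where $C$ depends only on $X$.*

*(b) If the flow has a mixing zone, then $v(t)\to\infty$.*

*(c) Let $\theta_0$ be smooth with $\mathbb E\log|\theta_0(x)-\theta_0(y)|>-\infty$, for example a Morse function. Then there is $c>0$ such that for all $t>0$,*

$$\frac1t\int_0^t\mathcal M(\theta_0\circ\phi_s^{-1})\,ds\ge c\,e^{v(t)}.$$

When the vorticity qualifies as $\theta_0$, part (c) says that divergence of $v$ forces an enstrophy cascade. We do not prove that any particular Euler flow has a mixing zone.

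On the unit sphere, the traceless matrices split into eigenspaces $V_1,\dots,V_{N-1}$ of $A$, with eigenvalues $\lambda_\ell=\ell(\ell+1)$. By rotation invariance, $\operatorname{Ric}/n$ is block diagonal and equals a multiple $\mathrm{ric}_\ell(N)$ of the metric on $V_\ell$. This is the quantity $\tilde r_\ell(N)$ of [7].

**Theorem 4 (the sphere at all wavenumbers).** *The numbers $\mathrm{ric}_\ell(N)$ are bounded above. As $N\to\infty$,*

$$\mathrm{ric}_\ell(N)\to\begin{cases}-\tfrac12(H_\ell-1)&\text{if $\ell$ is fixed},\\[2pt] -\infty&\text{if }\ell\to\infty,\ \ell/N\to0,\\[2pt] \tfrac12(1+\log\alpha)&\text{if }\ell/N\to\alpha\in(0,1].\end{cases}$$

*Hence, for each $\varepsilon>0$ and all large $N$, the Ricci curvature is negative for $2\le\ell\le(e^{-1}-\varepsilon)N$ and positive for $\ell\ge(e^{-1}+\varepsilon)N$.*

The first line is Conjecture 2 of [7]. The third shows that the transition is at $1/e$ rather than $1/3$.

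The next result holds uniformly in time and requires no smoothness.

**Theorem 5.** *On the unit sphere, consider any geodesic with $\|W_0\|\le\beta$. Let $E'$ be the squared length of the component of $P_0$ orthogonal to $V_1$. Then*

$$\sup_t\ n^{-1}\operatorname{Ric}(\dot\gamma_t,\dot\gamma_t)\le-E'/4+o(1)\qquad(N\to\infty),$$

*uniformly for fixed $\beta$. Nevertheless, for every $N$, every $k$ and all Jacobi fields $J_1,\dots,J_k$,*

$$\limsup_{t\to\infty}\ t^{-1}\log|J_1\wedge\dots\wedge J_k|\le\beta NH_N .$$

If negative Ricci curvature set the typical Lyapunov exponent, volumes would grow at a rate of order $N^2$. Theorems 3 and 5 therefore confirm the link between Jacobi volumes and mixing proposed in [7], but rule out exponential growth per degree of freedom. A vanishing fraction of directions may still be exponentially unstable.

Section 7 computes the Ricci limit for the axisymmetric three-dimensional model.

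## 2. Toeplitz estimates

By (2), Toeplitz sequences are closed under products, under $(F,G)\mapsto D_FG$, and under taking the traceless part $F^\circ$. The principal symbols are $fg$, $\{f,g\}$ and $f-\int f$. The coefficients of an expansion are unique, since $|Tf|^2\to\int|f|^2$. By the uniform boundedness principle, each remainder in (2) is controlled by finitely many derivatives of $f$ and $g$.

Since $X$ is isometric, $\sum_\nu\{X_\nu,f\}^2=|\nabla f|^2$. Integration by parts gives $\sum_\nu\{X_\nu,\{X_\nu,f\}\}=\Delta f$. So $AF$ has principal symbol $-\Delta f$.

A *Toeplitz family* has coefficients in $C^\infty([0,t_*]\times M)$ and remainders uniform in time. The next lemma holds uniformly for such families. Constants are always independent of $N$.

**Lemma 6.** *Let $F$ be a Toeplitz sequence with principal symbol $f$.*

*(a) If $F$ is traceless, then $A^{-1}F$ is Toeplitz with principal symbol $(-\Delta)^{-1}f$.*

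*(b) $|D_FB|\le C|B|_A$ for all traceless matrices $B$.*

*(c) $|\langle B,[A,D_F]B\rangle|\le C|B|_A^2$ for all traceless matrices $B$.*

*Proof.* (a) A traceless Toeplitz sequence has principal symbol of mean zero. Solving successive Poisson equations gives $G=\sum_{j<k}\hbar^j(Tg_j)^\circ$ with $AG-F=O(\hbar^k)$. Since $A\ge\hbar^2$ and $|B|\le\|B\|\le\sqrt N|B|$, we get $A^{-1}F-G=O(\hbar^{k-5/2})$. Here $k$ is arbitrary.

(b) For $g\in C^\infty(M)$, extend $g$ to a compactly supported function on $\mathbb R^d$ by a fixed continuous extension operator. Then $g=\int\hat g(\xi)e^{i\xi\cdot X}d\xi$ with $\hat g$ Schwartz. Set

$$\operatorname{Op}(g)=\int\hat g(\xi)e^{i\xi\cdot\mathsf X}d\xi.$$

Duhamel's formula gives $|[e^{i\xi\cdot\mathsf X},B]|\le|[\xi\cdot\mathsf X,B]|\le\hbar|\xi||B|_A$. So the bound in (b) holds for $\operatorname{Op}(g)$.

Write $\mathsf X=TX+\hbar TX'+O(\hbar^2)$. Let $e_s=e^{is\xi\cdot X}$, and let $q_s$ solve

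$$\partial_sq_s=i(\xi\cdot X)q_s+i(\xi\cdot X')e_s+iC_1(\xi\cdot X,e_s),\qquad q_0=0.$$

For $0\le s\le1$, all spatial derivatives of $e_s$ and $q_s$ grow at most polynomially in $\xi$. By (2), $T(e_s+\hbar q_s)$ solves $\partial_sE=i(\xi\cdot\mathsf X)E$ up to an error $O(\hbar^2(1+|\xi|)^C)$. It therefore differs from $e^{is\xi\cdot\mathsf X}$ by an error of the same size. Integration in $\xi$ gives

$$\operatorname{Op}(g)=Tg+\hbar Tg'+O(\hbar^2)$$

with $g'$ smooth. Applying this twice, we write $F=\operatorname{Op}(f)+\hbar\operatorname{Op}(g)+S$ for a suitable $g$, with $\|S\|=O(\hbar^2)$. Finally, $|D_SB|\le C\hbar|B|\le C|B|_A$.

(c) The Jacobi identity reads $[D_F,D_G]=D_{D_FG}$. With $F_\nu=D_\nu F$, it gives

$$[A,D_F]=-\sum_\nu(D_\nu D_{F_\nu}+D_{F_\nu}D_\nu).$$

Now use $D_F^*=-D_{F^*}$ and (b). ∎

Let $\gamma_t$ be the geodesic from the identity with initial velocity $P_0$. Put $U_tB=\gamma_tB\gamma_t^{-1}$. Then $\dot U_t=-D_{P_t}U_t$ and $W_t=U_tW_0$.

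**Lemma 7.** *On each bounded time interval, $P_t$ is a Toeplitz family with principal symbol $\psi_t$. Moreover, $U_t^{-1}Tf=T(f\circ\phi_t)+O(\hbar)$.*

*Proof.* We construct $Q=\sum_{j<k}\hbar^j(T\psi^{(j)})^\circ$, with real coefficients, such that

$$Q(0)=P_0+O(\hbar^k),\qquad S:=A\dot Q+D_QAQ=O(\hbar^k).$$

For $k=1$ take $\psi^{(0)}=\psi$. At step $k$, the family $\hbar^{-k}S$ is traceless, Hermitian and Toeplitz. Its principal symbol $s$ is thus real with mean zero. The next coefficient must solve

$$\partial_t\zeta+\{\psi,\zeta\}+\{\psi^{(k)},\omega\}=-s,\qquad\zeta=-\Delta\psi^{(k)},$$

with initial value determined by $P_0$. This is a linear transport equation with a perturbation of order $-1$, so it has a smooth solution on the whole interval.

The difference $E=P-Q$ satisfies $A\dot E+D_QAE+D_EAP=-S$. Since $\langle E,D_E\,\cdot\,\rangle=0$, Lemma 6(c) gives

$$\frac d{dt}|E|_A^2=\langle E,[A,D_Q]E\rangle-2\langle E,S\rangle\le C|E|_A^2+C\hbar^{k-1}|E|_A.$$

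Also $|E(0)|_A=O(\hbar^{k-1})$. Gronwall's inequality yields $\|E\|=O(\hbar^{k-5/2})$. As $k$ is arbitrary, the first claim follows.

For the second, fix $t$ and let $f_s=f\circ\phi_t\circ\phi_s^{-1}$. Then $\partial_sf_s+\{\psi_s,f_s\}=0$, so

$$\partial_s(U_s^{-1}Tf_s)=U_s^{-1}(\partial_sTf_s+D_{P_s}Tf_s)=O(\hbar).$$

Integrate from $0$ to $t$. ∎

## 3. Two-point symbols

We now consider operators acting on matrices. Left multiplication $\mathsf L_F$ and right multiplication $\mathsf R_F$ will correspond to two independent particles.

Let $\|Z\|$ be the operator norm of $Z$ on $(\mathrm{Mat}_N,|\cdot|)$. Put $\tau(Z)=N^{-2}\operatorname{Tr}Z$ and $\|Z\|_2^2=\tau(Z^*Z)$. Real operators on Hermitian matrices are complexified, and operators on traceless matrices are extended by zero. Bounded rank-one changes are negligible in $\|\cdot\|_2$.

Call a sequence $E$ *elementary*, with symbol $e=\sum_kf_k(x)g_k(y)$, if

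$$E=\sum_k\mathsf L_{Tf_k}\mathsf R_{Tg_k}+o(1)$$

in operator norm, the sum being finite. By (2), elementary sequences form a $*$-algebra and their symbols multiply. Since

$$\tau(\mathsf L_F\mathsf R_G)=\operatorname{tr}F\cdot\operatorname{tr}G, \tag{6}$$

we have $\tau(E)\to\mathbb Ee$, and hence $\|E\|_2\to\|e\|_{L^2}$.

Suppose $\sup_N\|Z\|<\infty$ and $z\in L^\infty(M\times M)$. Write $Z\rightsquigarrow z$ if for each $\varepsilon>0$ there is an elementary $E$ with

$$\limsup_N\|Z-E\|_2+\|z-e\|_{L^2}<\varepsilon.$$

A similar completion is used for generalized locally Toeplitz sequences [13]. The definition is unchanged if we allow any $E\rightsquigarrow e$ as approximant. The basic examples are

$$\hbar D_F\rightsquigarrow-i(f(x)-f(y)),\qquad\hbar^2A\rightsquigarrow r^2. \tag{7}$$

**Lemma 8.** *(a) The relation $\rightsquigarrow$ respects sums, products and adjoints. If $Z\rightsquigarrow z$, then $\tau(Z)\to\mathbb Ez$ and $\|Z\|_2\to\|z\|_{L^2}$.*

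*(b) If $Z=Z^*\rightsquigarrow z$ and $f$ is continuous, then $f(Z)\rightsquigarrow f(z)$. In particular, the eigenvalue distribution of $Z$ converges to the law of $z$.*

*(c) Let $Z$ act on traceless matrices. Suppose that $\tilde Z=A^{-1/2}ZA^{-1/2}$ is uniformly bounded, and that $\hbar^2Z\rightsquigarrow z$ with $z/r^2$ bounded. Then $\tilde Z\rightsquigarrow z/r^2$.*

*Proof.* For products use

$$\|ZZ'-EE'\|_2\le\|Z-E\|_2\|Z'\|+\|E\|\,\|Z'-E'\|_2$$

and the same inequality for symbols, choosing $E$ first and $E'$ second. The rest of (a) is immediate. Part (b) follows by polynomial approximation.

For (c), put $\rho=\hbar A^{1/2}\rightsquigarrow r$ and $\chi=\rho(\rho+\varepsilon)^{-1}$. Then

$$\chi\tilde Z\chi=(\rho+\varepsilon)^{-1}\hbar^2Z(\rho+\varepsilon)^{-1}\rightsquigarrow z/(r+\varepsilon)^2.$$

Also $\|\tilde Z-\chi\tilde Z\chi\|_2\le2\|\tilde Z\|\,\|1-\chi\|_2$, and $\|1-\chi\|_2^2\to\mathbb E\,\varepsilon^2/(r+\varepsilon)^2$. Since $r>0$ almost everywhere, we conclude by letting $\varepsilon\to0$ and using dominated convergence. ∎

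## 4. Curvature and Jacobi fields

### 4.1 The Jacobi equation

We use the Lagrangian form of the Jacobi equation, as in [14]. Write a vector field along $\gamma$ as $J=\frac i\hbar\gamma Y$. Then $|J|^2=\langle Y,A_tY\rangle$, where

$$A_t=U_t^{-1}AU_t=-\sum_\nu D_{\mathsf X_\nu(t)}^2+m\hbar^2,\qquad\mathsf X_\nu(t)=U_t^{-1}\mathsf X_\nu.$$

Varying $\gamma$ in the direction $J$ changes $P$ by $U_t\dot Y$. It therefore changes the conserved matrix $U_t^{-1}W_t$ by $A_t\dot Y-D_{W_0}Y$. For a Jacobi field this expression is constant in time.

Set

$$\eta=A^{1/2}Y,\qquad G_t=A^{-1/2}A_tA^{-1/2},\qquad K=A^{-1/2}D_{W_0}A^{-1/2}.$$

Then

$$|J|^2=\langle\eta,G_t\eta\rangle,\qquad \frac d{dt}(G_t\dot\eta)=K\dot\eta. \tag{8}$$

In these coordinates $\nabla_t=\partial_t+\Gamma$ for some operator $\Gamma(t)$. So the Jacobi equation also reads

$$\ddot\eta+2\Gamma\dot\eta+(\dot\Gamma+\Gamma^2+\mathcal R)\eta=0.$$

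Comparison with (8) gives $2\Gamma=G^{-1}(\dot G-K)$ and $\mathcal R=-\dot\Gamma-\Gamma^2$. At $t=0$, where $G_0=1$, this becomes

$$\mathcal R=-\tfrac12\ddot G_0+\tfrac14\dot G_0^2+\tfrac14[K,\dot G_0]-\tfrac14K^2. \tag{9}$$

### 4.2 Proof of Theorem 1

By Lemma 6(a), $\dot P_0=-A^{-1}D_{P_0}AP_0$ is Toeplitz with principal symbol $\dot\psi_0$. Hence

$$\dot{\mathsf X}_\nu(0)=D_{P_0}\mathsf X_\nu,\qquad\ddot{\mathsf X}_\nu(0)=D_{P_0}^2\mathsf X_\nu+D_{\dot P_0}\mathsf X_\nu$$

are Toeplitz. Their principal symbols are the first two time derivatives of $X_\nu\circ\phi_t$ at $t=0$.

Thus $\dot A_0$ and $\ddot A_0$ are finite sums of products $D_FD_{F'}$ with $F,F'$ Toeplitz. By Lemma 6(b), $\dot G_0$ and $\ddot G_0$ are uniformly bounded. By (7), the symbols of $\hbar^2\dot A_0$ and $\hbar^2\ddot A_0$ are the first two time derivatives of $r_t^2$ at $t=0$. Lemma 8(c) gives

$$\dot G_0\rightsquigarrow\frac{2\dot r}r,\qquad\ddot G_0\rightsquigarrow\frac{2\dot r^2}{r^2}+\frac{2\ddot r}r. \tag{10}$$

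Next, with $F_\nu=D_\nu P_0$,

$$D_{W_0}=-\sum_\nu[D_\nu,D_{F_\nu}]+m\hbar^2D_{P_0}.$$

So $K$ is uniformly bounded, by Lemma 6(b) and $A\ge\hbar^2$. Symbols commute, so $\hbar^2D_{W_0}\rightsquigarrow0$ and hence $K\rightsquigarrow0$.

Now (9) shows that $\mathcal R$ is uniformly bounded and $\mathcal R\rightsquigarrow-\ddot r/r$. This gives the eigenvalue law, and $\operatorname{Ric}(P_0,P_0)/n\to-\mathbb E(\ddot r/r)$.

Since $\phi_t$ preserves area, $\mathbb E\log r_t$ is constant. Differentiating twice gives $\mathbb E(\ddot r/r)=\mathbb E(\dot r/r)^2$, which proves (4).

Likewise $\mathbb Er_t$ is constant, so $\mathbb E\ddot r=0$. If $\dot r\not\equiv0$, then $\mathbb E(\ddot r/r)>0$. Hence $\ddot r$ takes both signs with positive probability. ∎

### 4.3 Proof of Theorem 2

Work on $[0,t_*]$. We have $\dot A_t=U_t^{-1}[D_{P_t},A]U_t$, so Lemmas 6(c) and 7 give $-CA_t\le\dot A_t\le CA_t$. Therefore $G_t$, $G_t^{-1}$ and $\dot G_t$ are uniformly bounded. Lemma 7 gives $\hbar^2A_t\rightsquigarrow r_t^2$, and so $G_t\rightsquigarrow r_t^2/r_0^2$.

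For Jacobi fields vanishing at $0$, write $\eta(t)=Z_t\dot\eta(0)$. By (8),

$$\dot Z_t=G_t^{-1}(1+KZ_t),\qquad Z_0=0.$$

Thus $Z_t$ is uniformly bounded, and

$$\Big\|Z_t-\int_0^tG_s^{-1}ds\Big\|_2\le C\|K\|_2\to0.$$

The Riemann sums of this integral converge uniformly in $N$. Hence $Z_t\rightsquigarrow\int_0^tr_0^2r_s^{-2}ds$, and

$$\Phi_t^*\Phi_t=Z_t^*G_tZ_t\rightsquigarrow j_t^2.$$

This proves the first assertion.

For the determinant we must control small singular values, which occur near conjugate points. Let $s_k(t)$ be the singular values of $\Phi_t$. We claim that

$$\int_0^{t_*}\frac1n\sum_k\log^2s_k(t)\,dt\le C. \tag{11}$$

In a parallel orthonormal frame, $\Phi$ is a real matrix satisfying

$$\ddot\Phi+\mathcal R_t\Phi=0,\qquad\Phi_0=0,\qquad\dot\Phi_0=1.$$

Here $\mathcal R_t$ is symmetric and real-analytic in $t$. The bound in §4.2, applied to the Toeplitz family $P_t$, gives $\|\mathcal R_t\|\le C$.

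Put $\Psi=\dot\Phi-i\Phi$. The Wronskian vanishes, so $\Psi^*\Psi=\dot\Phi^{\mathsf T}\dot\Phi+\Phi^{\mathsf T}\Phi$. Gronwall's inequality bounds $\Psi$ and $\Psi^{-1}$ uniformly. The matrix $\Theta=\bar\Psi\Psi^{-1}$ is unitary, and

$$\Phi=\frac{\Theta-1}{2i}\Psi,\qquad\dot\Theta=\frac1{2i}(\Theta-1)\mathcal R_t(\Theta-1)+\frac i2(\Theta+1)^2.$$

By Rellich's theorem [15, Chapter II], $\Theta$ has analytic eigenvalues $e^{2i\vartheta_k(t)}$ with analytic unit eigenvectors $w_k$. The first identity shows that the ordered $s_k$ are uniformly comparable to the ordered $|\sin\vartheta_k|$. The second gives

$$\dot\vartheta_k=\cos^2\vartheta_k+\langle w_k,\mathcal R_tw_k\rangle\sin^2\vartheta_k.$$

In particular $|\dot\vartheta_k-1|\le C\sin^2\vartheta_k$. For $g(\vartheta)=\min(\log^2|\sin\vartheta|,L)$ it follows that

$$\int_0^{t_*}g(\vartheta_k)\,dt\le\Big|\int_{\vartheta_k(0)}^{\vartheta_k(t_*)}g(\vartheta)\,d\vartheta\Big|+C\int_0^{t_*}g(\vartheta_k)\sin^2\vartheta_k\,dt\le C,$$

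uniformly in $L$. Letting $L\to\infty$ proves (11).

For $0<\varepsilon<1$, the first assertion and dominated convergence give

$$n^{-1}\sum_k\log\max(s_k,\varepsilon)\to\mathbb E\log\max(j_t,\varepsilon)\quad\text{in }L^1(0,t_*).$$

By (11), removing the truncation on the left costs at most $C/\log(1/\varepsilon)$ in $L^1$. On the right it can be removed because $j_t\asymp t$. Finally $\mathbb E\log r_t=\mathbb E\log r_0$, so $\mathbb E\log(j_t/t)=v(t)$. This proves (5). ∎

## 5. Proof of Theorem 3

Put $I_t=t^{-1}\int_0^tr_s^{-2}ds$, so that $v(t)=\mathbb E\log I_t+\mathbb E\log r^2$.

**(a)** Jensen's inequality gives $\log I_t\ge-t^{-1}\int_0^t\log r_s^2\,ds$. Taking expectations gives $v\ge0$.

For the upper bound, we first estimate the probability of a close encounter. Differentiate along the trajectory a piecewise linear cutoff that equals $1$ on $[0,\delta]$ and $0$ on $[2\delta,\infty)$. This gives

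$$\mathbf 1_{\{\min_{s\le t}r_s<\delta\}}\le\mathbf 1_{\{r_0<2\delta\}}+\frac1\delta\int_0^t\mathbf 1_{\{r_s<2\delta\}}\big(|u_s(\phi_sx)|+|u_s(\phi_sy)|\big)\,ds.$$

Chordal balls of radius $2\delta$ have area at most $C\delta^2$. Conservation of area and energy therefore gives

$$\mathbb P\big(\min_{s\le t}r_s<\delta\big)\le C\big(\delta^2+\delta t\|u_0\|_{L^2}\big).$$

Outside this event, $I_t$ equals $t^{-1}\int_0^tr_s^{-2}\mathbf 1_{\{r_s\ge\delta\}}ds$. For $\delta\le1/e$, the latter has expectation at most $C\log(1/\delta)$.

Let $L=e+t\|u_0\|_{L^2}$ and $\lambda\ge1$, and choose $\delta=1/(L\lambda)$. Markov's inequality yields

$$\mathbb P(I_t>\lambda)\le C\lambda^{-1}\log(L\lambda).$$

Taking $\lambda=e^z\log L$ with $z\ge0$ gives

$$\mathbb P(\log I_t>\log\log L+z)\le C(2+z)e^{-z}.$$

Integration in $z$ proves (a).

**(b)** For continuous real $h$ on $M\times M$, let $\bar h_t=t^{-1}\int_0^th(\phi_sx,\phi_sy)\,ds$. If $h=f(x)g(y)$, its variance on $\Omega\times\Omega$ is at most

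$$\frac C{t^2}\int_0^t\!\!\int_0^t\big(|\operatorname{Cov}_\Omega(f\circ\phi_s,f\circ\phi_{s'})|+|\operatorname{Cov}_\Omega(g\circ\phi_s,g\circ\phi_{s'})|\big)\,ds\,ds'\to0.$$

By uniform approximation, the variance tends to zero for every continuous $h$.

For $\rho\le1$, partition $M$ into at most $C\rho^{-2}$ sets of diameter less than $\rho$. By Cauchy–Schwarz, every probability measure $\sigma$ on $M$ satisfies $(\sigma\otimes\sigma)(r<\rho)\ge c\rho^2$. Apply this to normalized area on $\phi_s\Omega$, and take

$$h=\min(r^{-2},\delta^{-2})=\int_\delta^\infty2\rho^{-3}\mathbf 1_{\{r<\rho\}}\,d\rho.$$

The mean of $\bar h_t$ on $\Omega\times\Omega$ is then at least $2c\log(1/\delta)$. Since $I_t\ge\bar h_t$ and $\delta$ is arbitrary, $I_t\to\infty$ in probability on $\Omega\times\Omega$. On all of $M\times M$, $I_t$ is bounded below by a positive constant. Hence $v(t)\to\infty$.

**(c)** Let $q=|\theta_0(x)-\theta_0(y)|^2$. Area preservation and Jensen's inequality give

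$$\frac1t\int_0^t\mathcal M(\theta_0\circ\phi_s^{-1})\,ds=\mathbb E(qI_t)\ge\exp\mathbb E\log(qI_t)=e^{\mathbb E\log(q/r^2)}\,e^{v(t)}.\qquad∎$$

## 6. The round sphere

Here $T$ is rotation equivariant and maps spherical harmonics of degree $\ell$ into $V_\ell$. We write "av" for the average over a real orthonormal basis of these harmonics, or over a Hermitian orthonormal basis of $V_\ell$.

### 6.1 Theorem 4 for fixed $\ell$

Let $s=x\cdot y$ and $w=x\times y$, and let $p$ be the Legendre polynomial of degree $\ell$. Then

$$r^2=2(1-s),\qquad r\dot r=\pm\, w\cdot(\nabla\psi(x)-\nabla\psi(y)).$$

Differentiate the addition formula $\operatorname{av}\psi(x)\psi(y)=p(s)$ in the direction $w$, which is tangent at both points. This gives

$$\operatorname{av}(r\dot r)^2=2g(s),\qquad g(s)=(1-s^2)(p'(1)-p'(s)).$$

Legendre's equation and $p'(1)=\lambda_\ell/2$ give $g'=\lambda_\ell(p-s)$. Since $s$ is uniform on $[-1,1]$, integration by parts yields

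$$\operatorname{av}\mathbb E\Big(\frac{\dot r}r\Big)^2=\frac14\int_{-1}^1\frac{g(s)}{(1-s)^2}\,ds=\frac{\lambda_\ell}4\int_{-1}^1\frac{s-p(s)}{1-s}\,ds=\frac{\lambda_\ell}2(H_\ell-1).$$

The last step is the classical identity $\int_{-1}^1\frac{1-p(s)}{1-s}ds=2H_\ell$. Since $|T\psi|_A^2\to\lambda_\ell$, formula (4) proves the first limit.

### 6.2 An integral formula

For an invariant metric on a unimodular Lie group, with orthonormal basis $e_i$ of the Lie algebra, one has [16, 7.38]

$$\operatorname{Ric}(w,w)=\tfrac14\sum_{i,j}\langle w,[e_i,e_j]\rangle^2-\tfrac14\|\operatorname{ad}_w+\operatorname{ad}_w^*\|_{HS}^2. \tag{12}$$

Let $\Pi_k$ project onto $V_k$. For Hermitian $F\in V_\ell$, formula (12) gives, as in [7],

$$\operatorname{Ric}(F,F)=\frac14\sum_{k,k'\ge1}\frac{\lambda_\ell^2-(\lambda_k-\lambda_{k'})^2}{\lambda_k\lambda_{k'}}\,\|\Pi_{k'}D_F\Pi_k\|_{HS}^2.$$

Put $\delta_F=\mathsf L_F-\mathsf R_F$ and $c=\hbar\sqrt{\lambda_\ell}$. Let $\mu_N$ be the symmetric positive measure with mass $\operatorname{av}\tau(\Pi_k\delta_F\Pi_{k'}\delta_F)$ at the point $(a,b)=(\hbar\sqrt{\lambda_k},\hbar\sqrt{\lambda_{k'}})$. Then

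$$\mathrm{ric}_\ell(N)=\frac{N^2}{4n}\int h\,d\mu_N,\qquad h=\frac{c^4-(a^2-b^2)^2}{a^2b^2c^2}. \tag{13}$$

Let $q=\min(a,b)$. Schur's lemma gives $\operatorname{av}F^2=1$, so $\operatorname{av}\tau(\Pi_k\delta_F^2)\le4(2k+1)/N^2$. Summing over $k$ gives

$$\mu_N(q\le s)\le Cs^2\qquad(s>0).$$

On the support of $\mu_N$, the numbers $a,b,c$ satisfy the triangle inequalities. This follows from the Clebsch–Gordan rule and the subadditivity of $k\mapsto\sqrt{\lambda_k}$. The numerator of $h$ is $(c^2+a^2-b^2)(c^2+b^2-a^2)$, so the law of cosines gives

$$|h|\le\frac4{ab}\le\frac8{cq}.$$

Also $h\le c^2/q^4$. Integrating these bounds, and splitting at $q=c$ for the second estimate below, we obtain

$$\int_{q\le\varepsilon}|h|\,d\mu_N\le\frac{C\varepsilon}c,\qquad\int h^+\,d\mu_N\le C. \tag{14}$$

In particular $\mathrm{ric}_\ell(N)\le C$.

Write $\Lambda=\hbar^2A=2-2\sum_\nu\mathsf L_{\mathsf X_\nu}\mathsf R_{\mathsf X_\nu}$. We will use that polynomials of degree less than $\ell$ in the $\mathsf X_\nu$ are orthogonal to $V_\ell$.

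### 6.3 Theorem 4 for $\ell/N\to\alpha>0$

Now $c\to2\alpha$. Let $(y,y')$ be a uniformly random pair of points at chordal distance $2\alpha$, and let $z$ be an independent uniform point. We claim that $\mu_N$ converges weakly to twice the law of $(|z-y|,|z-y'|)$.

First let $G,G'$ be fixed monomials in the $\mathsf X_\nu$, with principal symbols $g,g'$. The quantity $\operatorname{av}\langle F,\mathsf L_G\mathsf R_{G'}F\rangle$ is unchanged if we average $\mathsf L_G\mathsf R_{G'}$ over rotations. The rotation average of $g\otimes g'$ is a polynomial $e(r^2)$. Since $f\otimes f'\mapsto\mathsf L_{Tf}\mathsf R_{Tf'}$ is linear and equivariant, the averaged operator equals $e(\Lambda)+O(\hbar)$. As $\Lambda F=c^2F$, we get

$$\operatorname{av}\operatorname{tr}(GFG'F)\to e(4\alpha^2)=\mathbb E\,g(y)g'(y'). \tag{15}$$

For polynomials $f_1,f_2$ we have

$$\int f_1(a^2)f_2(b^2)\,d\mu_N=\operatorname{av}\tau\big(f_1(\Lambda)\delta_Ff_2(\Lambda)\delta_F\big).$$

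Expand the right side and apply (6). A term containing one $\mathsf L_F$ and one $\mathsf R_F$ has a factor $\operatorname{tr}(GFG')$, which vanishes for large $\ell$. By (15), the terms with two factors $\mathsf L_F$ sum in the limit to $\mathbb Ef_1(|z-y|^2)f_2(|z-y'|^2)$. So do the terms with two factors $\mathsf R_F$. This proves the claim.

By (13) and (14), $\mathrm{ric}_\ell(N)\to\frac12\mathbb Eh$, where now $a=|z-y|$, $b=|z-y'|$ and $c=2\alpha$. Write

$$h=\frac{c^2}{a^2b^2}-\frac1{c^2}\Big(\frac{a^2}{b^2}+\frac{b^2}{a^2}-2\Big),$$

and integrate over $a,b>\varepsilon$.

For the first term, use inversion in the unit sphere of $\mathbb R^3$ centred at $y'$. It maps $S^2$ to a plane, with $|z^*-y^*|=a/(bc)$ and area element $dz^*=b^{-4}dz$. The region becomes asymptotically an annulus about $y^*$ with radii $\varepsilon/c^2$ and $1/\varepsilon$. The first term thus contributes

$$\frac1{4\pi}\int\frac{dz^*}{|z^*-y^*|^2}=\log(c/\varepsilon)+o(1).$$

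For the second, $a^2$ is uniform on $[0,4]$, and $\mathbb E[b^2\mid a]=a^2+c^2-a^2c^2/2$. The second term thus contributes $1-\log(2/\varepsilon)+o(1)$.

Hence $\mathbb Eh=1+\log(c/2)=1+\log\alpha$, which proves the third limit.

### 6.4 Theorem 4 for $\ell\to\infty$, $\ell/N\to0$

Now $c\to0$. Fix $\varepsilon>0$ and put $f(s)=1/(s+\varepsilon)$. Checking both signs of the numerator of $h$, we find

$$h\le h^++c^2\varepsilon^{-2}-c^{-2}(a^2-b^2)^2f(a^2)f(b^2). \tag{16}$$

By the symmetry of $\mu_N$,

$$\int(a^2-b^2)^2f(a^2)f(b^2)\,d\mu_N=2\int(b^2-a^2)f(a^2)\,d\mu_N=\operatorname{av}\tau\big(f(\Lambda)[\delta_F,[\Lambda,\delta_F]]\big).$$

Let $B_\nu=[F,\mathsf X_\nu]\in V_\ell$, so that $\sum_\nu|B_\nu|^2=c^2$. By Schur's lemma, $\operatorname{av}\delta_F^2\mathsf X_\nu=c^2\mathsf X_\nu$. The Leibniz rule then gives

$$\operatorname{av}[\delta_F,[\Lambda,\delta_F]]=2c^2(2-\Lambda)+4\operatorname{av}\sum_\nu\mathsf L_{B_\nu}\mathsf R_{B_\nu}.$$

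The last term has $\|\cdot\|_2$-norm at most $4c^2$. By (6), it is orthogonal to polynomials in $\Lambda$ of degree less than $\ell$. Polynomial approximation of $f$ on $[0,4]$ shows that its pairing with $f(\Lambda)$ is $o(c^2)$. Therefore (14), (16) and Lemma 8 give

$$\limsup\int h\,d\mu_N\le C-2\,\mathbb E\frac{2-r^2}{r^2+\varepsilon}.$$

The right side tends to $-\infty$ as $\varepsilon\to0$, which proves the second limit.

Every sequence $\ell(N)$ has a subsequence in one of the three regimes. The statement about signs follows. ∎

### 6.5 Proof of Theorem 5

Energy and $\|W\|$ are conserved. The $V_1$ component of $W$ is also conserved, since $D_\nu$ commutes with $A$ and

$$\frac d{dt}\langle\mathsf X_\nu,W\rangle=-\langle D_\nu P,AP\rangle=0.$$

So $E'$ is conserved.

Note that $\frac12(1+\log\frac15)<-\frac14$. Theorem 4 thus gives $\mathrm{ric}_1=o(1)$, and $\mathrm{ric}_\ell\le-\frac14+o(1)$ uniformly for $2\le\ell\le N/5$. The modes with $\ell>N/5$ have total squared length at most $25\beta^2/N^2$, and satisfy $\mathrm{ric}_\ell\le C$. This proves the first claim.

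For the second, set $\zeta=A_t\dot Y$. By §4.1, the Jacobi equation is

$$\dot Y=A_t^{-1}\zeta,\qquad\dot\zeta=D_{W_0}A_t^{-1}\zeta.$$

In the variables $(\varepsilon Y,\zeta)$, its generator has trace zero and trace norm at most $(\varepsilon+2\beta/\hbar)\operatorname{Tr}A^{-1}$. The logarithmic growth rate of any $k$-volume is at most the sum of the positive eigenvalues of the symmetric part of the generator. That sum is at most half the trace norm.

For fixed $N$ and $\varepsilon$, the map $(\varepsilon Y,\zeta)\mapsto J$ is bounded uniformly in time. Let $\varepsilon\to0$, and use

$$\hbar^{-1}\le N/2,\qquad\operatorname{Tr}A^{-1}=\sum_{\ell=1}^{N-1}\frac{2\ell+1}{\ell(\ell+1)}\le2H_N.\qquad∎$$

## 7. Axisymmetric flow in three dimensions

Modin and Preston [17] quantized axisymmetric flow on $S^3$ using pairs $(P,B)$ of Hermitian matrices, with $P$ traceless. The bracket and metric are

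$$[(P,B),(P',B')]=(D_PP',\ D_PB'+D_{B-P}P'),\qquad|(P,B)|^2=|P|_A^2+|B|^2,$$

where $A$ is the spherical matrix Laplacian.

**Proposition 9.** *Let $w=(P,B)$ be a pair of Toeplitz sequences whose principal symbols are the stream function $\psi$ and the swirl $\sigma$. With $\dot r$ computed from $\psi$,*

$$\frac{\operatorname{Ric}(w,w)}{N^2}\to-\mathbb E\Big(\frac{\dot r}r\Big)^2+\frac12\mathcal M(\sigma)-\frac12\mathcal M(\sigma-\psi).$$

*Proof.* The algebra is unimodular. In the orthonormal coordinates $(A^{1/2}P',B')$, formula (12) reads

$$\frac{\operatorname{Ric}(w,w)}{N^2}=\tfrac14\|A^{-1/2}D_{AP-B}A^{-1/2}\|_2^2+\tfrac12\|D_BA^{-1/2}\|_2^2-\tfrac14\|\dot G_0\|_2^2-\tfrac12\|D_{B-P}A^{-1/2}\|_2^2,$$

where $\dot G_0=A^{-1/2}[D_P,A]A^{-1/2}$.

The first operator is bounded, by Lemma 6(b) and $A\ge2$. It has symbol zero by Lemma 8(c). For Hermitian Toeplitz $F$, the same lemmas give

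$$\|D_FA^{-1/2}\|_2^2=-\tau(A^{-1/2}D_F^2A^{-1/2})\to\mathcal M(f).$$

The remaining term is given by (10). ∎
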